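\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\amal}[1]{\ast_{#1}}
\newcommand{\amalmon}[1]{\star_{#1}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\cstar}{C^*}
\newcommand{\low}{\underline{\rho}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Arbitrary Amalgams of Inverse Semigroups and C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an amalgam $[S_1,S_2,U]$ of inverse semigroups, the canonical map from
$\cstar(S_1)\amal{\cstar(U)}\cstar(S_2)$ onto $\cstar(S_1\amal{U}S_2)$ is known to be
an isomorphism if the amalgam is full. We give a necessary and sufficient condition,
valid for every amalgam. We also give a combinatorial condition that is necessary and
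sufficient for the corresponding isomorphism of complex algebras. The two conditions
agree if $U$ is finite or lower bounded. In general they differ, and the first can
encode whether a set of integers is a set of recurrence.
\end{abstract}
\maketitle

\section{Introduction}

The passage from a discrete group to its full $\cstar$-algebra preserves amalgamated
free products~\cite{Brown}. For an amalgam $[S_1,S_2,U]$ of inverse semigroups, one has
in general only a canonical surjection
\[ \Theta:\cstar(S_1)\amal{\cstar(U)}\cstar(S_2)\longrightarrow\cstar(S_1\amal{U}S_2). \]
It can have a kernel because idempotents from different factors must commute on the
right, but need not commute on the left. Donsig, Haataja and Meakin proved that $\Theta$
is an isomorphism when the amalgam is \emph{full}, meaning that every idempotent of $S_1$
and $S_2$ lies in $U$~\cite[Theorem~4]{DHM}. They proved the same for complex semigroup
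algebras, using Howie's theorem that the semigroup free product of a full amalgam is
inverse, and they gave a non-full counterexample~\cite[Theorem~2, Example~3]{DHM}. We know
of no earlier necessary and sufficient condition for any of these conclusions.

In Section~\ref{S:amal} we determine all the amalgams for which $\Theta$ is an
isomorphism. The only obstruction is what we call a \emph{bridge}: a non-zero product
\[ \sigma_1^\circ(s_1)\,T_1\,\sigma_2^\circ(s_2)\,T_2\cdots T_{n-1}\,\sigma_n^\circ(s_n),
   \qquad n\ge2. \]
Here the $\sigma_k$ are representations of $S_1$ and $S_2$ in turn, the $T_k$ intertwine
their restrictions to $U$, the elements $s_1$ and $s_n$ are idempotents, and
$\sigma^\circ(s)$ is what remains of $\sigma(s)$ when the part coming from $U$ is removed.
No knowledge of either free product is needed to state the condition.

Section~\ref{S:alg} solves the algebraic problem. The semigroup free product is inverse,
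and the isomorphism of complex algebras holds, exactly when certain words can be reduced
by sliding idempotents of $U$ along them. In Section~\ref{S:finite} we show that this
combinatorial condition also characterizes the $\cstar$-isomorphism when $U$ is finite or
lower bounded. The latter case includes all amalgams over semilattices and all amalgams of
$E$-unitary semigroups. For finite amalgams we obtain a polynomial-time test.

Section~\ref{S:ex} contains examples. Fullness turns out to be necessary for special
amalgams, but not for amalgams of graph inverse semigroups. We also attach to each set $R$
of positive integers an amalgam for which the algebraic isomorphism fails, while $\Theta$
is an isomorphism if and only if $R$ is a set of recurrence. So the analytic character of
the general criterion is inherent in the problem. All of our results concern the canonical
maps, not abstract isomorphism.

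Several ingredients have precedents. Extending a representation alternately to the two
factors is the classical way to embed an amalgam; see Hall~\cite{Hall}. Our Hilbert space
version is modelled on the vertex-reduced free product of Fima and Germain~\cite{FG},
although we have no conditional expectations onto $\cstar(U)$, and our deformation is
related to their rotation argument. Lemma~\ref{L:ind} is a relative of the weak expectation
onto the $\cstar$-algebra of an open subgroupoid~\cite[Lemma~7.1]{Hume}. For separated
graphs, the quotient in which the generating partial isometries generate an inverse
semigroup was introduced by Ara and Exel~\cite{AE}, and Condition~(C) of Ara and
Lolk~\cite{AL,Lolk} is close in spirit to Corollary~\ref{C:graph}.

We now fix notation and prove two preliminary lemmas. General references are
\cite{Lawson}, \cite{Paterson} and~\cite{Petrich}.

\subsection*{Inverse Semigroups}
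We write $s^*$ for the inverse of $s$ and $E(S)$ for the set of idempotents of $S$, and
$s\le t$ means $s=ts^*s$. A semigroup with involution is an inverse semigroup under that
involution if and only if $ww^*w=w$ for all $w$ and the elements $ww^*$
commute~\cite[Theorem~VIII.1.1]{Petrich}.

An amalgam $[S_1,S_2,U]$ consists of two inverse semigroups with a common inverse
subsemigroup $U$. Its pushout is $S_1\amal{U}S_2$ in the category of inverse semigroups and
$S_1\amalmon{U}S_2$ in the category of semigroups. The inversions of the factors extend to
an involution of $S_1\amalmon{U}S_2$. The natural surjection
$S_1\amalmon{U}S_2\to S_1\amal{U}S_2$ is bijective exactly when $S_1\amalmon{U}S_2$ is
inverse.

It is convenient to adjoin a new common identity $1$ to $U$, $S_1$ and $S_2$, and to take
all representations and actions to be unital. This adjoins a unit to each free product and
each algebra, and it affects none of the conditions below. We assume it has been done.

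A \emph{filter} of $E(S)$ is a non-empty, upward closed subset that is closed under
products. If $y$ is a filter and $s^*s\in y$, then $s\cdot y=\{e\in E(S):s^*es\in y\}$ is a
filter. When $S$ acts on a set $\Omega$ by partial bijections, the idempotents defined at a
point $\omega$ form a filter $y$, the \emph{filter of $\omega$}. If $s\omega$ is defined, its
filter is $s\cdot y$. Every filter $y$ arises in this way. Let $\Omega_y$ be the set of germs
$[s]$ with $s^*s\in y$, where $[s]=[t]$ if $se=te$ for some $e\in y$, and put $t[s]=[ts]$
whenever $(ts)^*ts\in y$. Then $[1]$ has filter $y$.

\subsection*{$\cstar$-Algebras}
A representation of $S$ is a $*$-preserving homomorphism into the operators on a Hilbert
space, and $\cstar(S)$ is universal for representations. An action on $\Omega$ by partial
bijections gives a \emph{permutation representation} on $\ell^2(\Omega)$. We identify
points with basis vectors, so that $s\omega=0$ if $s$ is undefined at $\omega$.

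Let $U$ be an inverse submonoid of $S$ and let $\rho$ be a representation of $U$ on $H$.
For $s\in S$, put
\[ U_s=\{u\in U:u\le s\},\qquad P_s=\bigvee_{u\in U_s}\rho(u^*u). \]
The projections $P_s$ commute with each other and with $\rho(E(U))$.

\begin{lemma}\label{L:low}
There is a unique operator $\low(s)$ that vanishes on $\ker P_s$ and satisfies
$\low(s)\rho(u^*u)=\rho(u)$ for all $u\in U_s$. It is a partial isometry in $\rho(U)''$ with
initial projection $P_s$. Moreover, $\low(s^*)=\low(s)^*$ and $\low(sv)=\low(s)\rho(v)$ for
$v\in U$.
\end{lemma}

\begin{proof}
Uniqueness is clear. For a finite set $F\subseteq U_s$, the projection
$p_F=1-\prod_{u\in F}(1-u^*u)$ is a linear combination of elements $u^*u$ with $u\in U_s$.
Hence $sp_F\in\bC U$ and $(sp_F)^*(sp_F)=p_F$. The partial isometries $\rho(sp_F)$ extend
one another as $F$ grows, and their strong limit is the required operator. Since
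$(sp_F)^*=s^*p_{F^*}$, we have $\low(s^*)=\low(s)^*$.

Next, $U_{sv}=U_sv$. Indeed, if $u\in U_{sv}$, then $uv^*\in U_s$ and $u=uv^*v$. It follows
that $\rho(v)$ maps $\ker P_{sv}$ into $\ker P_s$. For $u\in U_s$,
\[ \low(s)\rho(v)\rho\bigl((uv)^*uv\bigr)=\low(s)\rho(u^*uv)=\rho(uv). \]
So $\low(s)\rho(v)$ has the properties that define $\low(sv)$.
\end{proof}

If $\sigma$ is a representation of $S$ and $\rho=\sigma|_U$, then $\low(s)=\sigma(s)P_s$. We
define
\[ \sigma^\circ(s)=\sigma(s)(1-P_s)=\sigma(s)-\low(s). \]
Thus $\sigma^\circ(s)$ is $\sigma(s)$ cut down to the common kernel of the $\sigma(u)$ with
$u\in U$ and $u\le s$. It is zero if $s\in U$, and it is a projection if $s$ is idempotent.

\begin{lemma}\label{L:ind}
There is a representation $\tau$ of $S$ on a space $H\oplus H'$ such that $H$ reduces
$\tau|_U$ to $\rho$, and
\[ \tau^\circ(s)H\subseteq H'\quad(s\in S),\qquad \tau^\circ(e)H=0\quad(e\in E(S)). \]
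If $\rho$ is a permutation representation, so is $\tau$, for a basis extending that of $H$.
\end{lemma}

\begin{proof}
Given $t_1,\dots,t_m\in S$, put $w_{jk}=\low(t_j^*t_k)$ and
$c_{jk}=P_{t_j^*t_k}=w_{kj}w_{jk}$. We show that the self-adjoint matrix $W=(w_{jk})$ is
positive. If $v\in U$ and $v\le t_j^*t_k$, then $t_jv=t_kv^*v$. So, by Lemma~\ref{L:low},
\[ w_{ij}w_{jk}\rho(v^*v)=\low(t_i^*t_jv)=\low(t_i^*t_kv^*v)=w_{ik}\rho(v^*v). \]
Therefore $w_{ij}w_{jk}=w_{ik}c_{jk}$. Using this twice gives
$c_{lj}w_{jk}=w_{jl}w_{lj}w_{jk}=w_{jk}c_{lk}$. Let $d_j$ be the projection
$\prod_{l<j}(1-c_{lj})$. Then
\[ \sum_j w_{ij}d_jw_{jk}=w_{ik}\sum_j c_{jk}\prod_{l<j}(1-c_{lk})
   =w_{ik}\bigvee_j c_{jk}=w_{ik}. \]
Thus $W=W\operatorname{diag}(d_j)W\ge0$.

Separate and complete $\bC S\otimes H$ with respect to the positive form
\[ \langle s\otimes\xi,t\otimes\eta\rangle=\langle\low(t^*s)\xi,\eta\rangle. \]
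Left multiplication by $s$ is contractive, because $s^*s$ acts as a symmetric idempotent.
This defines $\tau$. Identify $H$ with $1\otimes H$. Lemma~\ref{L:low} gives
$u\otimes\xi=1\otimes\rho(u)\xi$ for $u\in U$, so $H$ reduces $\tau|_U$ to $\rho$. The
compression of $\tau(s)$ to $H$ is $\low(s)$, so that of $\tau^\circ(s)$ is zero. Since
$\tau^\circ(e)$ is a projection, it then vanishes on $H$.

If $\rho$ is a permutation representation on $\ell^2(\Omega)$, the vectors $s\otimes\omega$
have mutual inner products $0$ or $1$. The distinct non-zero ones form the required basis.
\end{proof}

In particular, $\cstar(U)\to\cstar(S)$ is injective. So every amalgam of inverse
semigroups gives an amalgam of $\cstar$-algebras.

\section{Amalgams}\label{S:amal}

Fix an amalgam $[S_1,S_2,U]$. A word $(s_1,\dots,s_n)$, with specified indices $i_k$ such
that $s_k\in S_{i_k}$, is \emph{alternating} if $i_k\ne i_{k+1}$ for all $k<n$. A \emph{test
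word} is an alternating word with $n\ge2$ in which $s_1$ and $s_n$ are idempotents. A
\emph{bridge} consists of a test word, representations $\sigma_k$ of $S_{i_k}$ on spaces
$H_k$, and bounded operators $T_k:H_{k+1}\to H_k$, such that
$T_k\sigma_{k+1}(u)=\sigma_k(u)T_k$ for all $u\in U$ and
\begin{equation}\label{eq:bridge}
\sigma_1^\circ(s_1)\,T_1\,\sigma_2^\circ(s_2)\cdots T_{n-1}\,\sigma_n^\circ(s_n)\ne0.
\end{equation}

\begin{thm}\label{T:main}
Let $[S_1,S_2,U]$ be any amalgam of inverse semigroups. The canonical map
\[ \Theta:\cstar(S_1)\amal{\cstar(U)}\cstar(S_2)\longrightarrow\cstar(S_1\amal{U}S_2) \]
is an isomorphism if and only if the amalgam has no bridge. If $U$ contains a common zero
of $S_1$ and $S_2$, the same holds for the contracted algebras $\cstar_0$.
\end{thm}

In a full amalgam, $s_1\in U$ and so $\sigma_1^\circ(s_1)=0$. Thus Theorem~\ref{T:main}
contains \cite[Theorem~4]{DHM}.

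We need one lemma for each direction. In the first, $\sA$ is either $B(H)$ with the strong
operator topology or an arbitrary unital $*$-algebra with the discrete topology.

\begin{lemma}\label{L:commute}
Suppose we have unital $*$-preserving homomorphisms from $S_1$ and $S_2$ into $\sA$ that
agree on $U$, and denote elements and their images alike. Suppose that for each test word
there are projections $p_k$ in the closed linear span of $\{u^*u:u\in U_{s_k}\}$ with
\[ s_1(1-p_1)\,s_2(1-p_2)\cdots s_n(1-p_n)=0. \]
Then the images of $S_1$ and $S_2$ generate an inverse semigroup, with inversion $*$.
\end{lemma}

\begin{proof}
Let $\sM_0$ be the closed span of $E(U)$. For $m\ge1$, let $\sM_m$ be the closed span of the
elements $ww^*$, where $w$ is a product of at most $m$ elements of $S_1\cup S_2$. These
spaces increase with $m$, and
\[ s\sM_ms^*\subseteq\sM_{m+1}\quad(s\in S_1\cup S_2),\qquad
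   u\sM_mu^*\subseteq\sM_m\quad(u\in U). \]
We prove by induction that $\sM_m$ commutes with $E(S_1)\cup E(S_2)$. This is clear for
$m=0$. For the inductive step it suffices to consider $ww^*$ with $w=s_1\cdots s_m$
alternating.

Write $ww^*=s_1rs_1^*$ with $r\in\sM_{m-1}$. If $e\in E(S_{i_1})$, then
\[ es_1rs_1^*=s_1(s_1^*es_1)rs_1^*=s_1r(s_1^*es_1)s_1^*=s_1rs_1^*e. \]
In particular, $ww^*$ commutes with $\sM_0$.

Now let $e$ be an idempotent of the other factor, and let $f=s_ms_m^*$. Choose projections
$p_0,\dots,p_m$ for the test word $(e,s_1,\dots,s_{m-1},f)$. Define self-adjoint elements
\[ q_m=f(1-p_m)=f-p_m,\qquad q_k=s_k(1-p_k)q_{k+1}(1-p_k)s_k^*\quad(1\le k<m). \]
We claim that
\begin{equation}\label{eq:cong}
q_k-(s_k\cdots s_m)(s_k\cdots s_m)^*\in\sM_{m-k}.
\end{equation}
This holds for $k=m$. If it holds for $k+1$, then $q_{k+1}$ lies in
$\sM_{m-k}\subseteq\sM_{m-1}$ and so commutes with $\sM_0$. Hence
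\[ q_k=s_kq_{k+1}s_k^*-s_kp_kq_{k+1}s_k^*. \]
For $u\in U_{s_k}$ we have $s_ku^*uq_{k+1}s_k^*=uq_{k+1}u^*\in\sM_{m-k}$. So the last term
above lies in $\sM_{m-k}$, and \eqref{eq:cong} follows for $k$.

Thus $q_1-ww^*\in\sM_{m-1}$, and in particular $q_1$ commutes with $p_0$. By hypothesis,
$(e-p_0)q_1=0$, and taking adjoints gives $q_1(e-p_0)=0$. So $e$ commutes with $q_1$, and
therefore with $ww^*$. This completes the induction.

Finally, let $w=sv$ with $s\in S_1\cup S_2$. Then $ww^*w=s(vv^*)(s^*s)v=svv^*v$, so
$ww^*w=w$ by induction on the length of $w$. If $z=xx^*$ for another product $x$, then
$zs=s(s^*zs)$ and $s^*z=(s^*zs)s^*$. By induction on the length of $w$, the element
$s^*zs=(s^*x)(s^*x)^*$ commutes with $vv^*$. Hence $z$ commutes with $ww^*$.
\end{proof}

Representations $\pi_1$ of $S_1$ and $\pi_2$ of $S_2$ on the same space form a
\emph{compatible pair} if they agree on $U$.

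\begin{lemma}\label{L:free}
Let $\sigma$ be a representation of $S_i$ on $L_0$. There is a compatible pair
$(\pi_1,\pi_2)$ on a space $\bigoplus_{m\ge0}L_m$ with the following properties. Say that the
level $L_m$ has type $i$ if $m$ is even and type $3-i$ if $m$ is odd.
\begin{enumerate}
\item $L_0$ reduces $\pi_i$ to $\sigma$, and every level reduces the representation of $U$.
\item If $L_m$ is not of type $j$, then $\pi_j^\circ(s)L_m\subseteq L_{m+1}$ for $s\in S_j$,
and $\pi_j^\circ(e)L_m=0$ for $e\in E(S_j)$.
\item Let $(s_1,\dots,s_l)$ be alternating with $l\ge2$, let
$a=\pi_{i_1}^\circ(s_1)\cdots\pi_{i_l}^\circ(s_l)$, and let $Q$ be the projection onto $L_0$.
Then $QaQ=0$. The left factor $Q$ may be omitted if $s_1$ is idempotent, the right one if
$s_l$ is idempotent, and both if both are.
\item If $\sigma$ is a permutation representation, then so are $\pi_1$ and $\pi_2$, for a
common basis that is a union of bases of the levels.
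\end{enumerate}
\end{lemma}

\begin{proof}
Suppose we have the representation of $U$ on $L_m$, and $L_m$ is not of type $j$.
Lemma~\ref{L:ind} gives a representation of $S_j$ on a space $L_m\oplus L_{m+1}$, and hence a
representation of $U$ on $L_{m+1}$. Continuing in this way, let $\pi_i$ act on
$L_0\oplus(L_1\oplus L_2)\oplus\cdots$ and let $\pi_{3-i}$ act on
$(L_0\oplus L_1)\oplus(L_2\oplus L_3)\oplus\cdots$. This gives (1), (2) and (4).

For (3), note that $\pi_{i_l}^\circ(s_l)$ maps $L_0$ into a level of type $i_l$. If $s_l$ is
idempotent, this operator is a projection that kills the levels of the other type, so its
whole range lies in the sum of the levels of type $i_l$. In either case, each subsequent
factor of $a$ is applied to levels not of its own type, and raises the level by one. The
result is orthogonal to $L_0$, and it is zero if $s_1$ is idempotent.
\end{proof}

We call $(\pi_1,\pi_2)$ the \emph{free extension} of $\sigma$.

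\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose there is no bridge. A faithful representation of
$A=\cstar(S_1)\amal{\cstar(U)}\cstar(S_2)$ gives a compatible pair $(\pi_1,\pi_2)$. Taking
$\sigma_k=\pi_{i_k}$ and $T_k=1$, we see that Lemma~\ref{L:commute} applies with
$p_k=P_{s_k}$. So $S_1$ and $S_2$ generate an inverse semigroup in $A$. The universal
properties now give a homomorphism $S_1\amal{U}S_2\to A$, and then a $*$-homomorphism
$\cstar(S_1\amal{U}S_2)\to A$. It is inverse to $\Theta$, as one checks on generators.

Conversely, suppose that $\Theta$ is an isomorphism. Then every compatible pair extends to a
representation $\pi$ of $S_1\amal{U}S_2$. Let $D$ be the abelian von Neumann algebra generated
by the images of the idempotents. The operators $\pi(s)p$, with $p$ a projection in $D$, are
partial isometries. They are closed under multiplication, since $\pi(t)^*D\pi(t)\subseteq D$
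and $\pi(s)p\,\pi(t)q=\pi(st)\bigl(\pi(t)^*p\pi(t)\bigr)q$. Consequently,
\begin{equation}\label{eq:01}
\|\pi_{i_1}^\circ(s_1)\cdots\pi_{i_n}^\circ(s_n)\|\in\{0,1\}
\end{equation}
for every compatible pair and every word.

Assume there is a bridge, as in~\eqref{eq:bridge}. Let $(\pi_1,\pi_2)$ be the direct sum of the
free extensions of $\sigma_1,\dots,\sigma_n$, and put $a_k=\pi_{i_k}^\circ(s_k)$. Let
$N=\pi_1(U)'$, and for $X\in N$ define
\[ f(X)=a_1\,e^{\epsilon_1X}a_2\,e^{\epsilon_2X}\cdots e^{\epsilon_{n-1}X}a_n, \]
where $\epsilon_k=1$ if $i_k=1$ and $\epsilon_k=-1$ if $i_k=2$. If $X$ is skew-adjoint, then
$(\pi_1,e^X\pi_2(\cdot)e^{-X})$ is a compatible pair with the same projections $P_s$. Its
product in~\eqref{eq:01} is $f(X)$, up to unitary factors at the two ends. So
$\|f(X)\|\in\{0,1\}$. But $f$ is norm continuous, and $f(0)=0$ by Lemma~\ref{L:free}(3).
Hence $f$ vanishes on the skew-adjoint part of $N$. For skew-adjoint $X_1,X_2\in N$, the
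function $z\mapsto f(X_1+zX_2)$ is entire and vanishes for real $z$. So $f$ vanishes on all
of $N$.

Regard $H_k$ as the bottom level of the $k$th summand, and let $Q$ be the projection onto
$H_1\oplus\dots\oplus H_n$. Extend each $T_k$ by zero and put $X=T_1+\dots+T_{n-1}$. Then
$X\in N$ and $X=QXQ$. Expanding the exponentials writes $f(tX)$ as a combination of terms
\[ t^{m_1+\dots+m_{n-1}}\,a_1X^{m_1}a_2\cdots X^{m_{n-1}}a_n. \]
If some $m_k$ is zero, the term contains a maximal run $a_j\cdots a_l$, with $j<l$, that is
not interrupted by $X$. Each end of this run is either next to a factor $X$ or is an end of
the test word, where the letter is idempotent. So the term vanishes, by
Lemma~\ref{L:free}(3). The coefficient of $t^{n-1}$ is therefore $\pm a_1Xa_2\cdots Xa_n$, and
it must be zero. However, $H_k$ reduces $a_k$ to $\sigma_k^\circ(s_k)$, so the block of
$a_1Xa_2\cdots Xa_n$ from $H_n$ to $H_1$ is the operator in~\eqref{eq:bridge}. This is a
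contradiction.

A common zero is a central projection that generates a summand $\bC$ in each algebra
involved. So $\Theta$ is the direct sum of the identity on $\bC$ and the canonical map of
contracted algebras, which proves the last statement.
\end{proof}

\section{Amalgams of Semigroup Algebras}\label{S:alg}

A \emph{slide} replaces two adjacent letters $s_k,s_{k+1}$ of a word by $s_kg,\,gs_{k+1}$,
where $g\in E(U)$ and either $s_kg=s_k$ or $gs_{k+1}=s_{k+1}$. Slides take test words to test
words. A test word is \emph{reducible} if some finite sequence of slides, possibly empty,
turns it into a word with a letter in $U$.

\begin{thm}\label{T:alg}
For any amalgam $[S_1,S_2,U]$ of inverse semigroups, the following are equivalent.
\begin{enumerate}
\item Every test word is reducible.
\item $S_1\amalmon{U}S_2$ is an inverse semigroup.
\item The canonical map $\bC S_1\amal{\bC U}\bC S_2\to\bC(S_1\amal{U}S_2)$ is an isomorphism.
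\end{enumerate}
If they hold, then $\Theta$ is an isomorphism.
\end{thm}

We first translate irreducibility into a statement about filters. A \emph{chain} is a test
word together with filters $y_k$ of $E(S_{i_k})$ such that
\begin{itemize}
\item[(a)] $s_k^*s_k\in y_k$, but $u^*u\notin y_k$ for all $u\in U_{s_k}$, and
\item[(b)] $y_k\cap U=(s_{k+1}\cdot y_{k+1})\cap U$ for $k<n$.
\end{itemize}
By (a), if a point $\omega$ of a permutation representation $\sigma$ of $S_{i_k}$ has filter
$y_k$, then $\sigma^\circ(s_k)\omega=s_k\omega\ne0$. The reversed word $(s_n^*,\dots,s_1^*)$,
with the filters $s_k\cdot y_k$, is again a chain.

\begin{lemma}\label{L:chain}
Every irreducible test word is the word of a chain.
\end{lemma}

\begin{proof}
Consider all words $t=(t_1,\dots,t_n)$ obtained from the given word by slides. Each $t_k$
has the form $gs_kh$ with $g,h\in E(U)$. A slide that is allowed on a word is allowed on any
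word with smaller letters. So, given two such words $t$ and $t'$, we may apply to $t$ the
slides that produced $t'$, and we get a word whose letters lie below those of both. Hence
\[ y_k=\{e\in E(S_{i_k}):e\ge t_k^*t_k\text{ for some }t\} \]
is a filter containing $s_k^*s_k$. Since $t_k\le s_k$, the filter $s_k\cdot y_k$ consists of
the idempotents above some $t_kt_k^*$. If $g\in E(U)$ lies above either $t_k^*t_k$ or
$t_{k+1}t_{k+1}^*$, then after one more slide it lies above both. This proves (b).

Suppose that $u\in U_{s_k}$ and $u^*u\ge t_k^*t_k$, so that $t_k\le u\le s_k$. Writing
$t_k=gs_kh$, we get $t_k=gt_kh\le guh\le t_k$. Thus $t_k=guh\in U$, contrary to
irreducibility. This proves (a).
\end{proof}

We will use the following intertwiners. Suppose that $\alpha$ and $\beta$ are points of two
sets on which $U$ acts by partial bijections, and that they have the same filter $x$ in
$E(U)$. Let $T_{\alpha,\beta}$ be the matrix with entry $1$ at the pairs $(u\alpha,u\beta)$,
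for $u\in U$ with $u^*u\in x$, and $0$ elsewhere. The two points of such a pair again have
equal filters, so each $v\in U$ is defined at both or at neither. It follows that
$vT_{\alpha,\beta}=T_{\alpha,\beta}v$ as matrices. In general, $T_{\alpha,\beta}$ is unbounded.

\begin{proof}[Proof of Theorem~\ref{T:alg}]
As in the proof of \cite[Theorem~2]{DHM}, the universal properties give
$\bC S_1\amal{\bC U}\bC S_2=\bC(S_1\amalmon{U}S_2)$. So (2) and (3) are equivalent. If (2)
holds, then $S_1$ and $S_2$ generate an inverse semigroup in the $\cstar$-algebraic free
product, and $\Theta$ is an isomorphism as in the proof of Theorem~\ref{T:main}.

Assume (1), and work in the $*$-algebra $\bC(S_1\amalmon{U}S_2)$. Given a test word, slide it
until its $k$th letter is some $u\in U$. Then $u\in U_{s_k}$. Put $p_k=u^*u$, and $p_l=0$ for
$l\ne k$. The $p_l$ commute with $E(U)$, so slides do not change the product
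$s_1(1-p_1)\cdots s_n(1-p_n)$. As $u(1-u^*u)=0$, this product is zero. Lemma~\ref{L:commute}
now gives (2).

Assume that (1) fails. By Lemma~\ref{L:chain} there is a chain, and we choose one with $n$
minimal. For $1<k<n$, the filter $y_k$ is generated by $y_k\cap U$. Indeed, if $e\in y_k$ lay
above no element of $y_k\cap U$, then $(e,s_{k+1},\dots,s_n)$ with $y_k,\dots,y_n$ would be a
shorter chain. The same argument applies to the reversed chain. Put
\[ e=s_1,\qquad w=s_2\cdots s_{n-1},\qquad r=ws_nw^*. \]
We construct a linear action of $S_1\amalmon{U}S_2$ in which $e$ and $r$ do not commute. This
is impossible if (2) holds, since both would be idempotents.

Let $\Omega$ be the basis of the free extension of the representation of $S_{i_n}$ on
$\ell^2(\Omega_{y_n})$. By Lemma~\ref{L:free}(2), if a point lies in a level not of type $j$,
then its filter in $E(S_j)$ is generated by its filter in $E(U)$. Put $\omega_n=[1]$, and
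$\omega_k=s_k\omega_{k+1}$ for $k=n-1,\dots,2$. We claim that $\omega_k$ is a point of
$L_{n-k}$ whose filter in $E(U)$ is $y_{k-1}\cap U$. This holds for $k=n$ by (b). If it holds
for $k+1$, where $1<k<n$, then $\omega_{k+1}$ has filter $y_k$ in $E(S_{i_k})$. The claim for
$k$ now follows from (a), (b) and Lemma~\ref{L:free}(2).

Let $\omega=\omega_2$. Its filter in $E(S_{i_1})$ is generated by $y_1\cap U$, and so does not
contain $e$, by (a). Thus
\[ e\omega=0,\qquad r\omega=\omega. \]
Apply the same construction to the reversed chain. It gives a basis $\Omega'$ and a point
$\omega'\in\Omega'$, with filter $y_1$ in $E(S_{i_1})$, such that $s_nw^*\omega'=0$. Thus
\[ e\omega'=\omega',\qquad r\omega'=0. \]

Let $M$ be the space of finitely supported functions on $\Omega$, and let $M'$ be the space of
all functions on $\Omega'$. Both are modules over $S_1\amalmon{U}S_2$, and
$T=T_{\omega',\omega}$ is a map $M\to M'$ that commutes with $U$. Let $S_{i_2}$ act diagonally
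on $M'\oplus M$, and let $s\in S_{i_1}$ act by
\[ \begin{pmatrix}1&T\\0&1\end{pmatrix}\begin{pmatrix}s&0\\0&s\end{pmatrix}
   \begin{pmatrix}1&-T\\0&1\end{pmatrix}=\begin{pmatrix}s&Ts-sT\\0&s\end{pmatrix}. \]
These actions agree on $U$, so they define an action of $S_1\amalmon{U}S_2$. Write $\delta(z)$
for the upper right corner of $z$, so that $\delta(zz')=z\delta(z')+\delta(z)z'$.

The vector $\delta(r)\omega$ is the sum of the vectors $a(Ts-sT)b\omega$ over all
factorizations $asb$ of the word $s_2\cdots s_{n-1}s_ns_{n-1}^*\cdots s_2^*$ in which $s$ is a
letter with index $i_1$. Such a letter is neither first nor last. So $b\omega$ and $sb\omega$
are among $\omega_3,\dots,\omega_n$, which lie below level $n-2$. Since $T$ vanishes off level
$n-2$, we get $\delta(r)\omega=0$. Evaluating at $\omega'$, we find
\begin{align*}
\bigl(\delta(er)\omega\bigr)(\omega')&=\bigl((Te-eT)\omega\bigr)(\omega')=-1,\\
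\bigl(\delta(re)\omega\bigr)(\omega')&=\bigl(r\delta(e)\omega\bigr)(\omega')=0,
\end{align*}
where the last equality uses $r^*\omega'=r\omega'=0$. Hence $er\ne re$.
\end{proof}

\section{Finite and Lower Bounded Cores}\label{S:finite}

Following Bennett~\cite{Bennett}, we say that $U$ is \emph{lower bounded} in $S$ if, whenever
$u\in U$, $e\in E(S)$ and $u\ge e$, there is $g\in E(U)$ with $u\ge g\ge e$. This holds if $U$
is full, if $U$ is a semilattice, if $S$ is $E$-unitary, or if $S$ is $E^*$-unitary and its
zero lies in $U$. In each case one can take $g=e$ or $g=u$.

\begin{thm}\label{T:lower}
Suppose that $U$ is finite, or that $U$ is lower bounded in both $S_1$ and $S_2$. Then
$\Theta$ is an isomorphism if and only if every test word is reducible.
\end{thm}

\begin{proof}
By Theorems~\ref{T:main} and~\ref{T:alg} and Lemma~\ref{L:chain}, it is enough to turn a chain
into a bridge. Let $\sigma_k$ be the representation on $\ell^2(\Omega_{y_k})$, and put
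$\alpha_k=[1]$ and $\beta_k=[s_k]$ in $\Omega_{y_k}$. Then
$\sigma_k^\circ(s_k)\alpha_k=\beta_k$. By (b), we may define $T_k=T_{\alpha_k,\beta_{k+1}}$.
All the matrices in~\eqref{eq:bridge} have non-negative entries, and the $(\beta_1,\alpha_n)$
entry of their product is at least $1$. It remains to show that $T_k$ is bounded.

If $U$ is finite, $T_k$ has only finitely many non-zero entries. Suppose that $U$ is lower
bounded in both factors, and let $z\in U$ fix one of the points $\alpha_k,\beta_{k+1}$. By the
definition of germs, $z\ge e$ for some $e$ in the filter of that point. Choose $g\in E(U)$
with $z\ge g\ge e$. Then $g$ is in the filters of both points and $zg=g$, so $z$ fixes both.
Taking $z=v^*u$, for $u,v\in U$ defined at these points, we see that $u\alpha_k=v\alpha_k$ if
and only if $u\beta_{k+1}=v\beta_{k+1}$. So $T_k$ has at most one non-zero entry in each row
and column.
\end{proof}

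When $U$ is finite, reducibility can be read from a graph. For $e\in E(S_i)$, let
$\overline e$ be the least idempotent of $U$ above $e$, which exists because we have adjoined
an identity. The vertices of the graph are the idempotents of $U$. Each $t\in S_i\setminus U$
gives an edge of colour $i$ from $\overline{tt^*}$ to $\overline{t^*t}$. We call the edge a
\emph{marked loop} if $t$ is idempotent.

\begin{cor}\label{C:graph}
Suppose that $U$ is finite. Then $\Theta$ is an isomorphism if and only if the graph has no
walk of length at least two that alternates in colour and both begins and ends with a marked
loop. For finite $S_1$ and $S_2$, this can be decided from the multiplication tables in
polynomial time.
\end{cor}

\begin{proof}
A word $(t_1,\dots,t_n)$ is unchanged by all slides exactly when
$\overline{t_k^*t_k}=\overline{t_{k+1}t_{k+1}^*}$ for all $k<n$. So a walk of the stated kind
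is an irreducible test word. Conversely, slides only decrease letters, and each letter can
take only finitely many values $gs_kh$. So an irreducible test word can be slid to one that
no slide changes, and this is such a walk. Now apply Theorem~\ref{T:lower}. Finding a walk is
a reachability problem on the pairs consisting of a vertex and a colour.
\end{proof}

\section{Examples}\label{S:ex}

\subsection*{Special amalgams}
For two copies of one semigroup, the hypothesis of \cite{DHM} cannot be weakened at all.

\begin{cor}
For a special amalgam $[S,S,U]$, the map $\Theta$ is an isomorphism if and only if $U$ is
full in $S$.
\end{cor}

\begin{proof}
Suppose that $e\in E(S)\setminus U$. Let $y$ be the filter generated by $e$ and let $\sigma$ be
the representation on $\ell^2(\Omega_y)$. The projection $\sigma^\circ(e)$ fixes $[1]$. So the
word $(e,e)$, with $\sigma_1=\sigma_2=\sigma$ and $T_1=1$, is a bridge. The converse was noted
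after Theorem~\ref{T:main}.
\end{proof}

\subsection*{Corners}
Let $S_1$ be any inverse semigroup, let $h\in E(S_1)$, and let $U=hS_1h$. Let $S_2$ be any
inverse monoid that contains $U$ and has identity $h$. In a test word, we can slide $h$ onto a
letter from $S_1$ from each neighbouring letter. An interior letter $s$ becomes $hsh\in U$, and
an end letter $e$ becomes $eh=heh\in U$. So $\Theta$ is an isomorphism, although $U$ need not be
full in either factor.

\subsection*{Toeplitz graph $\cstar$-algebras}
Let $I(\Gamma)$ be the inverse semigroup of a directed graph $\Gamma$, with the conventions of
\cite[Section~5]{DHM}. Its non-zero elements are the $pq^*$, where $p$ and $q$ are paths with
the same range, and $\cstar_0(I(\Gamma))$ is the Toeplitz algebra of $\Gamma$. We write $s(p)$
for the source of $p$.

\begin{cor}
Let $\Gamma_1$ and $\Gamma_2$ be directed graphs with the same vertex set $V$. For the amalgam
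$[I(\Gamma_1),I(\Gamma_2),V\cup\{0\}]$, the map $\Theta$ is an isomorphism if and only if no
vertex emits edges in both graphs.
\end{cor}

\begin{proof}
Here $U$ is a semilattice, so Theorem~\ref{T:lower} applies. If an edge $a$ of $\Gamma_1$ and an
edge $b$ of $\Gamma_2$ have the same source, then no slide changes $(aa^*,bb^*)$, so this word
is irreducible.

Suppose that there are no such edges, and let $(p_1q_1^*,\dots,p_nq_n^*)$ be an irreducible test
word. Then $s(q_k)=s(p_{k+1})$, since otherwise a slide produces $0$. As the first letter is an
idempotent outside $U$, the path $q_1$ has positive length. If $q_k$ has positive length, then
$p_{k+1}$ must be a vertex, and so $q_{k+1}$ has positive length. By induction $p_n$ is a
vertex. But then the idempotent $p_nq_n^*$ lies in $U$, a contradiction.
\end{proof}

\subsection*{Sets of recurrence}
A set $R$ of positive integers is a \emph{set of recurrence} if, for every invertible
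measure-preserving transformation $\phi$ of a probability space $(Y,\mu)$ and every measurable
set $B$ with $\mu(B)>0$, there is $r\in R$ with $\mu(B\cap\phi^rB)>0$. The squares form a set of
recurrence, by the theorem of Furstenberg and S\'ark\"ozy (see~\cite{Furstenberg}). The odd
numbers do not.

Let $U=\{z^m:m\in\bZ\}\cup\{0\}$ be an infinite cyclic group with a zero adjoined. Let
$S_1=U\cup\{p\}$, where $p^2=zp=pz=p$. Call a finite set $F\subseteq\bZ$ \emph{admissible} if no
two of its elements differ by an element of $R$. Let $S_R$ consist of $0$ and the symbols
$e_Fz^m$, for $F$ admissible and $m\in\bZ$, with product
\[ (e_Fz^m)(e_Gz^l)=\begin{cases}e_{F\cup(G+m)}z^{m+l}&\text{if $F\cup(G+m)$ is admissible,}\\
   0&\text{otherwise.}\end{cases} \]
This is an inverse semigroup, being a Rees quotient of a semidirect product of a semilattice by
$\bZ$. We identify $z^m$ with $e_\emptyset z^m$, and write $e_F$ for $e_Fz^0$.

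\begin{thm}\label{T:rec}
For every $R$, the semigroup $S_1\amalmon{U}S_R$ is not inverse. The map $\Theta$ for
$[S_1,S_R,U]$ is an isomorphism if and only if $R$ is a set of recurrence.
\end{thm}

\begin{proof}
No slide changes the test word $(p,e_{\{0\}})$, so the first claim follows from
Theorem~\ref{T:alg}.

For $s\notin U$ we have $U_s=\{0\}$, and so $\sigma^\circ(s)=\sigma(s)(1-\sigma(0))$. The
projections $\sigma_k(0)$ in a bridge are central and are intertwined by the $T_k$. We may
therefore restrict attention to representations with $\sigma(0)=0$, for which
$\sigma^\circ(s)=\sigma(s)$ whenever $s\notin U$.

Suppose that $R$ is not a set of recurrence, as witnessed by $Y$, $\mu$, $\phi$ and $B$. On
$L^2(Y,\mu)$, let $z$ act by composition with $\phi^{-1}$, let $e_F$ act as multiplication by the
indicator function of $\bigcap_{k\in F}\phi^kB$, and let $p$ be the projection onto the
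constants. This is a compatible pair in which $pe_{\{0\}}\ne0$. So there is a bridge.

Conversely, suppose there is a bridge. None of its letters is in $U$, so it has adjacent letters
$p$ and $e_Fz^m$, in some order, with $F\ne\emptyset$. Let $\sigma$ be the representation of
$S_R$ attached to the latter. The range of $p$ consists of vectors fixed by $z$. Applying the
intertwiner between these two letters, or its adjoint, we obtain a unit vector $\xi$ with
$\sigma(z)\xi=\xi$ and $\sigma(e_F)\xi\ne0$. Let $\mu$ be the joint spectral measure at $\xi$ of
the commuting projections $\sigma(e_{\{k\}})$, $k\in\bZ$. It is a probability measure on
$\{0,1\}^{\bZ}$, and it is invariant under the shift $\phi$ because $\xi$ is fixed by $z$. The
set $B=\{x:x_0=1\}$ has positive measure, since $F\ne\emptyset$. For $r\in R$,
\[ \mu(B\cap\phi^rB)=\|\sigma(e_{\{0\}}e_{\{r\}})\xi\|^2=0. \]
So $R$ is not a set of recurrence. Theorem~\ref{T:main} completes the proof.
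\end{proof}

Thus Theorem~\ref{T:lower} is false without a hypothesis on $U$. When $R$ is the set of squares,
the $\cstar$-algebraic isomorphism holds and the algebraic one fails.

\end{document}
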